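\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\pn}{{\mathbb{P}^{n}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\tF}{{\rm T}_\mathscr{F}}
\newcommand{\nF}{{\rm N}_\mathscr{F}}
\newcommand{\tX}{{\rm T}X}
\newcommand{\tS}{{\rm T}S}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cont}{\mathbin{\lrcorner}}
\newcommand{\rad}{{\rm rad}}

\title[Polar hypersurfaces and the second Chern class]
{Polar hypersurfaces and the second Chern class of a foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

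\begin{abstract}
We give a short proof of Muniz's bounds for the second Chern class of a
codimension-one foliation. Let $\omega$ define a foliation of degree $d$ on
projective space, and let $v$ be a general constant vector field. A
divisibility argument shows that, in codimension two, the degrees of the zero
schemes of $\omega$ and of $v\cont d\omega$ differ by exactly $d+1$. This gives
both the lower bound $d+1$ for the singular scheme and the rational first
integral in the case of equality. The bounds on an arbitrary projective
manifold are read off from one exact sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\geq 2$. A
codimension-one distribution $\sF$ on $X$ is described by a $1$-form $\omega$,
with values in a line bundle $\nF$, whose zero scheme $Z$ has codimension at
least two. Its tangent sheaf $\tF$ is defined by the exact sequence
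\begin{equation}\label{eq:def}
0 \lra \tF \lra \tX \stackrel{\omega}{\lra} \nF \lra \nF|_Z \lra 0,
\end{equation}
and $\sF$ is a \emph{foliation} when $\omega\wedge d\omega=0$. We write $Z_2$
for the part of $Z$ of pure codimension two.

Integrability tends to make $Z_2$ large. On $\pn$ it is classical that $Z_2$
cannot be empty, see \cite{BB,Jouanolou}. Muniz \cite{Muniz} made this
quantitative, building on the thesis of Fassarella \cite{Fassarella} and on
observations in low degree from \cite{GJM}. The purpose of this note is to
prove his two main theorems more simply.

The first one involves the pull-back $\eta$ of $\omega$ to the intersection $S$
of $n-2$ general members of a very ample system $|H|$. For $p\in S$, trivialize
$\nF$ near $p$, write $\eta=a\,dx+b\,dy$ and $d\eta=f\,dx\wedge dy$, and set
\[
\delta(\sF|_S,p)=\dim_\CC \OO_{S,p}/(a,b,f),
\qquad
\delta(\sF,H)=\sum_{p\in S}\delta(\sF|_S,p).
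\]

\begin{MainTheorem}[Muniz]\label{thm:A}
For every codimension-one foliation $\sF$ on $X$ and every very ample divisor
$H$,
\[
P(\sF)\leq \int_X c_2(\tF)H^{n-2}\leq P(\sF)+\delta(\sF,H),
\]
where $P(\sF)=-(n-2)\int_X\left(c_1(\nF)+K_X+\frac{n-1}{2}H\right)H^{n-1}$.
\end{MainTheorem}

On $\pn$ we identify Chern classes with integers, and the degree $d$ of $\sF$
is defined by $\nF=\OO_\pn(d+2)$. The foliation is \emph{rational of type
$(1,d+1)$} if it has a first integral $F/E^{d+1}$, with $E$ and $F$ homogeneous
of degrees $1$ and $d+1$.

\begin{MainTheorem}[Muniz]\label{thm:B}
Every codimension-one foliation $\sF$ of degree $d$ on $\pn$ satisfies
\[
d+1\leq \deg Z_2\leq d^2+d+1.
\]
These inequalities are equivalent to
\[
\frac{(n-2)(n-1-2d)}{2}\leq c_2(\tF)\leq d^2+\frac{(n-2)(n-1-2d)}{2}.
\]
The value $\deg Z_2=d+1$ occurs only if $\sF$ is rational of type $(1,d+1)$.
\end{MainTheorem}

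In \cite{Muniz}, Theorem \ref{thm:B} is deduced from Theorem \ref{thm:A} and
the estimate $\delta(\sF,H)\leq d^2$, which rests on a comparison between local
and homogeneous exterior derivatives. The case of equality is first solved on a
plane by Noether's theorem, following \cite[Proposi\c{c}\~ao 2.6]{Fassarella}.
It is then carried to $\pn$ by an extension theorem for closed rational forms
\cite{CLS}.

Our proof of the lower bound for $\deg Z_2$, and of its case of equality, needs
none of these steps. It takes place directly on $\pn$ and involves no local
invariant. If $Y$ is the zero scheme of $v\cont d\omega$, for a general
constant vector field $v$, we show that
\[
\deg Z_2=d+1+\deg Y_2 .
\]
The reason is that $\omega$ and $v\cont d\omega$ are proportional along the
polar hypersurface $\{v\cont\omega=0\}$, which has degree $d+1$, while the
degrees of their coefficients differ by one. This is the mechanism of
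elementary biliaison \cite{Hartshorne}, although no result of liaison theory is
used. When $Y_2$ is empty, we divide $d\omega$ by $v\cont d\omega$ and find the
first integral. This last step imitates the classical proof that
$Z_2\neq\emptyset$, in which $d\omega$ is divided by $\omega$,
cf.~\cite{Jouanolou}.

For Theorem \ref{thm:A} we keep Muniz's key observation, that $f$ multiplies
the coefficients of $\omega$ into the ideal $(a,b)$, and we shorten the rest.
One exact sequence replaces the two Chern character computations, and the
rank--nullity theorem replaces Matlis duality.

Section \ref{sec:Prelim} contains four short lemmas, and Section \ref{sec:Main}
derives the theorems from them. No result of \cite{Muniz} is assumed.

\section{Preliminaries}\label{sec:Prelim}

We use integrability only through the identity
\begin{equation}\label{eq:key}
(v\cont\omega)\,d\omega=\omega\wedge(v\cont d\omega),
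\end{equation}
obtained by contracting $\omega\wedge d\omega=0$ with a vector field $v$.
Lengths are denoted by $\ell$.

We also need the division lemma of de Rham and Saito \cite{deRham,Saito}, in
the following form. \emph{Let $\alpha$ be a polynomial $1$-form on $\CC^{n+1}$
whose zero set is empty or of codimension at least three. Then every polynomial
$2$-form $\theta$ with $\alpha\wedge\theta=0$ equals $\beta\wedge\alpha$ for
some polynomial $1$-form $\beta$.} This is the standard vanishing of Koszul
cohomology in degrees below the codimension.

\subsection{Polar hypersurfaces}\label{ssec:polar}
Let $\sF$ be a foliation of degree $d$ on $\pn$, and let
$R=\CC[x_0,\dots,x_n]$. On the affine cone, $\sF$ is given by an integrable
form $\omega=\sum a_i\,dx_i$, where the $a_i\in R$ are homogeneous of degree
$d+1$ and have no common factor. The radial vector field
$\rad=\sum x_i\,\partial/\partial x_i$ satisfies $\rad\cont\omega=0$, so the
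formulas of Cartan and Euler give
\begin{equation}\label{eq:euler}
\rad\cont d\omega=(d+2)\,\omega .
\end{equation}
For a constant vector field $v\in\CC^{n+1}$, put
\[
g=v\cont\omega
\qquad\text{and}\qquad
\alpha=v\cont d\omega=\sum b_i\,dx_i .
\]
Thus $g$ has degree $d+1$ and the $b_i$ have degree $d$. Let $Y\subset\pn$ be
the scheme defined by the $b_i$.

\begin{lemma}\label{lem:general}
For general $v$ we have $g\neq0$ and $\dim Y\leq n-2$. In particular, the $b_i$
have no common factor.
\end{lemma}

\begin{proof}
The first assertion is clear. At a point $x\notin Z$, the alternating form
$d\omega$ is nonzero by \eqref{eq:euler}, so its kernel has codimension at
least two. Hence the pairs $(x,v)$ with $v\cont d\omega(x)=0$ have codimension
at least two in $(\pn\setminus Z)\times\CC^{n+1}$. It follows that
$\dim(Y\setminus Z)\leq n-2$ for general $v$. Since $\dim Z\leq n-2$, we are
done.
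\end{proof}

Fix such a $v$. Let $Y_2$ be the part of $Y$ of pure codimension two, with
$\deg Y_2=0$ if it is empty.

\begin{lemma}\label{lem:polar}
We have $\deg Z_2=d+1+\deg Y_2$.
\end{lemma}

\begin{proof}
The ideals $I=(a_0,\dots,a_n)$ and $J=(b_0,\dots,b_n)$ both contain $g$.
Indeed, $g=v\cont\omega$, and $(d+2)g=-\rad\cont\alpha$ by \eqref{eq:euler}.
Identity \eqref{eq:key} reads $g\,d\omega=\omega\wedge\alpha$, so
$a_ib_j\equiv a_jb_i$ modulo $g$. Therefore, for all $u_0,\dots,u_n\in R$ and
all $j$,
\[
b_j\sum_i u_ia_i\equiv a_j\sum_i u_ib_i \pmod g .
\]
Neither the $a_j$ nor the $b_j$ have a common factor, so $g$ divides
$\sum u_ia_i$ if and only if it divides $\sum u_ib_i$. In other words,
$\sum u_ib_i\mapsto\sum u_ia_i$ is a well-defined isomorphism $J/(g)\to I/(g)$,
and it raises degrees by one. In terms of Hilbert functions,
\[
h_{R/I}(t)-h_{R/J}(t-1)=h_{R/(g)}(t)-h_{R/(g)}(t-1).
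\]
For $t\gg0$ both sides are polynomials in $t$. The coefficient of
$t^{n-2}/(n-2)!$ is $\deg Z_2-\deg Y_2$ on the left and $\deg g=d+1$ on the
right.
\end{proof}

\subsection{Chern classes and surface sections}\label{ssec:chern}
Now let $\sF$ be a codimension-one distribution on $X$, and let $H$ be very
ample. Let $S$ be the smooth surface cut out by general sections
$s_1,\dots,s_{n-2}$ of $\OO_X(H)$, and let $W\subset S$ be the zero scheme of
the pull-back $\eta$ of $\omega$.

The scheme $W$ is finite. Indeed, $Z\cap S$ is finite, and a point $p\notin Z$
lies in $W$ only if the $s_i$ vanish at $p$ and their differentials are
linearly dependent on the hyperplane $\ker\omega(p)$. As $H$ is very ample,
this is a condition of codimension $(n-2)+2=n$ on $(s_1,\dots,s_{n-2})$. So for
general sections it holds at only finitely many points.

Since $Z\cap S$ is a subscheme of $W$, we may form the sheaf of finite length
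\[
M=\sI_{Z\cap S}/\sI_W\subset\OO_W .
\]

\begin{lemma}\label{lem:chern}
We have $\int_Xc_2(\tF)H^{n-2}=P(\sF)+\ell(M)$.
\end{lemma}

\begin{proof}
Cut \eqref{eq:def} by the $s_i$, one at a time. Being general, each $s_i$ is a
nonzerodivisor on all four terms, so the sequence stays exact and Chern classes
commute with the restriction. Thus $\tF|_S$ is the kernel of the surjection
$\tX|_S\to\sI_{Z\cap S}\otimes\nF$. The subbundle $\tS\subset\tX|_S$ has
quotient $\OO_S(H)^{\oplus (n-2)}$. It maps onto $\sI_W\otimes\nF$, with kernel
a line bundle $L$. As $M\otimes\nF\cong M$, the snake lemma gives
\[
0\lra L\lra\tF|_S\lra\OO_S(H)^{\oplus (n-2)}\lra M\lra0 .
\]
Because $W$ is finite, $c_1(L)=-K_S-c_1(\nF)=-K_X-(n-2)H-c_1(\nF)$ on $S$.
Also, $c_1(M)=0$ and $\int_Sc_2(M)=-\ell(M)$. Whitney's formula now yields
\[
\int_Sc_2(\tF|_S)-\ell(M)
=\int_S\left((n-2)\,c_1(L)H+\binom{n-2}{2}H^2\right)=P(\sF).\qedhere
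\]
\end{proof}

\subsection{The local estimate}
The next inequality is the one behind \cite[Lemma 2.6]{Muniz}, and the
inclusion used to prove it comes from there.

\begin{lemma}\label{lem:local}
If $\sF$ is a foliation, then $\ell(M_p)\leq\delta(\sF|_S,p)$ for all $p\in S$.
\end{lemma}

\begin{proof}
Write $\eta=a\,dx+b\,dy$ and $d\eta=f\,dx\wedge dy$ near $p$, and let
$A=\OO_{S,p}/(a,b)$. The ideal $M_p\subset A$ is generated by the functions
$(v\cont\omega)|_S$, where $v$ runs over the germs of vector fields on $X$ at
$p$. Pulling \eqref{eq:key} back to $S$ gives $f\cdot(v\cont\omega)|_S\in(a,b)$.
Hence $M_p$ lies in the kernel of multiplication by $f$ on $A$. Since $A$ is
finite-dimensional, this kernel has the same dimension as the cokernel $A/(f)$,
namely $\delta(\sF|_S,p)$.
\end{proof}

\section{Main Results}\label{sec:Main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Summing Lemma \ref{lem:local} over $p$ gives $0\leq\ell(M)\leq\delta(\sF,H)$.
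Now apply Lemma \ref{lem:chern}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Lemma \ref{lem:polar} gives $\deg Z_2\geq d+1$. On a general plane $S$ we have
$\ell(Z\cap S)=\deg Z_2$ and $\ell(W)=c_2(\Omega^1_S(d+2))=d^2+d+1$. So Lemma
\ref{lem:chern} becomes
\[
c_2(\tF)-\frac{(n-2)(n-1-2d)}{2}=\ell(M)=d^2+d+1-\deg Z_2 .
\]
This proves that $\deg Z_2\leq d^2+d+1$, and that the two pairs of inequalities
are equivalent.

Suppose that $\deg Z_2=d+1$, and keep the notation of \S\ref{ssec:polar}. By
Lemma \ref{lem:polar}, $Y_2$ is empty, so $\alpha$ vanishes only in codimension
at least three in $\CC^{n+1}$. From $g\,d\omega=\omega\wedge\alpha$ we get
$\alpha\wedge d\omega=0$, and the division lemma gives
$d\omega=\beta\wedge\alpha$. The coefficients of both $d\omega$ and $\alpha$
are homogeneous of degree $d$, so we may replace $\beta$ by its constant part.
Thus $d\omega=dE\wedge\alpha$ for a nonzero linear form $E$.

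Choose coordinates with $E=x_0$. Since $dx_0\wedge\alpha$ is closed,
$\partial b_i/\partial x_j=\partial b_j/\partial x_i$ for $i,j\geq1$. Hence
there is a homogeneous polynomial $F$ of degree $d+1$ with
$\partial F/\partial x_i=b_i$ for $i\geq1$, and then $d\omega=dE\wedge dF$. By
\eqref{eq:euler},
\[
(d+2)\,\omega=E\,dF-(d+1)F\,dE=E^{d+2}\,d\!\left(\frac{F}{E^{d+1}}\right).
\]
Therefore $\sF$ is rational of type $(1,d+1)$.
\end{proof}

\begin{remark}
Lemma \ref{lem:polar} also tells which of these foliations attain the bound. If
$d\omega=dx_0\wedge dF$ and $v$ is general, the coefficients of $\alpha$
generate the ideal $(\partial F/\partial x_1,\dots,\partial F/\partial x_n)$.
So $\deg Z_2=d+1$ exactly when these derivatives have no common zeros in
codimension two. For $n\geq3$, an example is $F=x_1^{d+1}+\dots+x_n^{d+1}$.
\end{remark}

\end{document}
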